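\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\bc}{\circledast}
\newcommand{\wt}{\widetilde}
\newcommand{\law}{\overset{(d)}{=}}

\title{\bf Rigidity for the branching random walk\\ seen from its tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

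\begin{document}
\maketitle

\begin{abstract}
Madaule proved that a branching random walk in the boundary case, seen from its
leftmost particle, converges to a decorated Poisson point process. We determine
how much of the model survives in this limit. Under an exponential moment
assumption, two branching random walks have the same limit if and only if their
reproduction laws commute. Moreover, the limit and the mean number of children
determine the whole reproduction law. In particular, the only such walks that have
the decoration of branching Brownian motion are its discrete time skeletons. We
also prove that the decorations of branching random walks are dense among all
point processes whose leftmost atom is at the origin.
\end{abstract}

\section{Introduction}

Let $L$ be a point process on $\R$ with $N$ atoms. The branching random walk with
reproduction law $L$ starts from one particle at $0$. At each step, every particle
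is replaced by children whose displacements form an independent copy of $L$. We
denote by $|z|$ the generation of a particle $z$ and by $V(z)$ its position, and
we set $M_n:=\min_{|z|=n}V(z)$.

The behaviour of the leftmost particles is known in great generality.
A\"id\'ekon \cite{Aid} proved that the centred minimum converges in law. Brunet and
Derrida \cite{BD} predicted that the whole configuration seen from the minimum
converges to an exponential Poisson process in which each atom is replaced by a
cluster, called the decoration. This was proved for branching Brownian motion in
\cite{ABBS,ABK}, and for branching random walks by Madaule \cite{Mad}.

The Poisson process is the same for all models, so the dependence of the limit on
$L$ lies entirely in the decoration. In \cite{Mad} the decoration is produced by an
abstract characterization \cite{Mai}, which gives no information on this
dependence. Mallein \cite{Mal} later identified the clusters in terms of the
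genealogy. Maillard and Mallein \cite{MM} conjectured that the decoration is
characterized by a fixed point equation, and Chen, Garban and Shekhar \cite{CGS}
proved this for branching Brownian motion. Chataignier and Luo \cite{CL} recently
proposed a description through moderate deviations. These works go from $L$ to the
decoration, and they leave open the question of universality: when do two
branching random walks have the same limit, and which limits occur? We answer the
first part of this question, and we describe the closure of the set of limits.

We work in the boundary case,
\begin{equation}\label{boundary}
\E[N]>1,\qquad \E\Big[\sum_{|z|=1}\ee^{-V(z)}\Big]=1,\qquad
\E\Big[\sum_{|z|=1}V(z)\ee^{-V(z)}\Big]=0,
\end{equation}
which fixes the drift and the unit of length. We say that $L$ is
\emph{admissible} if it satisfies \eqref{boundary}, is non-lattice, and if for
some $\delta>0$,
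\begin{equation}\label{light}
\E[\ee^{\delta N}]<\infty,\qquad
\E\Big[\sum_{|z|=1}\ee^{-(1+\delta)V(z)}\Big]<\infty .
\end{equation}
Extinction is allowed, and the displacements of siblings may depend on each other
and on $N$ in any way. We put
\[
m(\theta):=\E\Big[\sum_{|z|=1}\ee^{-\theta V(z)}\Big],\qquad
\kappa:=\log m,\qquad a_n:=\tfrac32\log n .
\]
Let $Z_\infty$ be the limit of the derivative martingale
$\sum_{|z|=n}V(z)\ee^{-V(z)}$. It is almost surely positive on the event of
survival.

For two point processes $A$ and $B$, the \emph{branching convolution} $A\bc B$
\cite{BM} is obtained by replacing each atom $x$ of $A$ by an independent copy of
$B$ translated by $x$. Thus generation $n$ has the law of $L^{\bc n}$. This
operation is associative, but in general not commutative. Convergence of point
processes always refers to the vague topology. Our starting point is the following
result, which holds in particular for admissible laws.

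\begin{theoremA}[Madaule \cite{Mad}]
There are a constant $\lambda>0$ and a point process $\D$ on $[0,\infty)$, with an
atom at $0$, such that, conditionally on survival,
\[
\Big(\sum_{|z|=n}\delta_{V(z)-a_n+\log Z_\infty},\,Z_\infty\Big)
\longrightarrow(\mu_\infty,Z_\infty)
\qquad\text{and}\qquad
\sum_{|z|=n}\delta_{V(z)-M_n}\longrightarrow\mu'_\infty
\]
in law. Here $\mu_\infty=\mathcal P\bc\D$ is independent of $Z_\infty$, and
$\mathcal P$ is a Poisson process with intensity $\lambda\ee^x\dd x$. Moreover
$\mu'_\infty=(\delta_0+\mathcal P')\bc\D$ where, given a standard exponential
variable $\mathbf e$, $\mathcal P'$ is a Poisson process on $(0,\infty)$ with
intensity $\mathbf e\,\ee^x\dd x$.
\end{theoremA}

Objects attached to a second reproduction law $\wt L$ carry a tilde. Here is our
main result.

\begin{theorem}\label{main}
Let $L$ and $\wt L$ be admissible. The following statements are equivalent:
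\begin{enumerate}
\item[(i)] $\mu'_\infty\law\wt\mu'_\infty$;
\item[(ii)] $\D\law\wt\D$;
\item[(iii)] $L\bc\wt L\law\wt L\bc L$.
\end{enumerate}
Suppose that they hold, and let $\varrho:=\log\E[\wt N]/\log\E[N]$. Then
$\wt\kappa=\varrho\kappa$ on $[0,1]$. If $\varrho=p/q$ with positive integers
$p,q$, then $L^{\bc p}\law\wt L^{\bc q}$.

In particular, the law of $\mu'_\infty$ and the number $\E[N]$ determine the law
of $L$.
\end{theorem}

\paragraph{Remark.} Some extra datum such as $\E[N]$ is needed to fix the unit of
time, since $L$ and $L^{\bc2}$ have the same limit. The theorem says that nothing
else is lost. The offspring distribution, the displacements and all the
correlations between siblings can be recovered from the law of the gaps between
the leftmost particles.

\begin{corollary}\label{cor}
Let $L$ and $\wt L$ be admissible.
\begin{enumerate}
\item[(i)] If both have bounded displacements, then $\D\law\wt\D$ if and only if
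$L^{\bc p}\law\wt L^{\bc q}$ for some $p,q\ge1$.
\item[(ii)] Let $(L_t)_{t>0}$ be admissible laws with $L_{s+t}\law L_s\bc L_t$,
for instance the marginals of a binary branching Brownian motion normalized by
\eqref{boundary}. Then $L$ has the same decoration as $L_1$ if and only if
$L\law L_t$ for some $t>0$.
\item[(iii)] If $\D\law\wt\D$, then $Z_\infty\law c\wt Z_\infty$ for some constant
$c>0$.
\end{enumerate}
\end{corollary}

Our second result describes the closure of the set of decorations.

\begin{theorem}\label{dense}
Let $D$ be any point process on $[0,\infty)$ with an atom at $0$. There is a
sequence of admissible reproduction laws whose decorations converge in law to $D$.
\end{theorem}

The corresponding limits seen from the tip then converge to
$(\delta_0+\mathcal P')\bc D$. So a property that holds for all the limits
$\mu'_\infty$, and is preserved under weak convergence, holds for every decorated
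Poisson process of this form. In this sense the decorated Poisson structure is all
that is universal. The closure cannot be omitted, because $\D$ always has
infinitely many atoms (Proposition \ref{tails}). The case $D=\delta_0$ is close to
the disappearance of the decoration found by Belloum \cite{Bel}.

Theorem \ref{main} resembles the fact that polynomials with the same Julia set
commute up to a symmetry of that set \cite{BE}. Its proof goes through the
\emph{supercritical} clusters, which are seen around a particle that has moved at
an atypically large speed. They form a family indexed by a parameter $\theta>1$.
They were studied in \cite{BH,BBCM} for branching Brownian motion and in
\cite{Kab,Luo} for branching random walks. As in Kabluchko \cite{Kab}, we represent
them by the backward tree of Kallenberg \cite{Kal77}. The new observation is that
the single law $\D$ contains all these clusters for $\theta$ close to $1$: they
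appear when $\D$ is tilted exponentially by the position of one of its remote
atoms. The family of supercritical clusters then acts as a nonlinear Laplace
transform, which turns $\bc$ into a product. For the converse implication we
recover $\D$ by letting $\theta\downarrow1$, as was done in \cite{BBCM} for
branching Brownian motion. Our argument for this step adapts the singularity
analysis of Berestycki, Brunet and Derrida \cite{BBD}; see also \cite{Bru}.

Assumption \eqref{light} is stronger than those of \cite{Mad}, and in particular
it excludes infinite families. We do not know whether Theorem \ref{main} holds
without it. When $\varrho$ is irrational, we do not know whether $L$ and $\wt L$
must belong to a common continuous time semigroup.

Section 2 states the intermediate results and deduces Theorem \ref{main} and
Corollary \ref{cor} from them. Section 3 proves the tilting theorem, using tail
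estimates that are obtained in Section 4. Section 5 studies the nonlinear Laplace
transform. Section 6 proves Theorem \ref{dense}, and the Appendix contains the
proofs of two auxiliary lemmas.

\section{Main steps of the proof of Theorem \ref{main}}

By H\"older's inequality and \eqref{light}, after decreasing $\delta$, we can fix
$b\in(1,2)$ such that
\begin{equation}\label{moment}
\E\Big[\ee^{\delta N}\sum_{|z|=1}\big(1+\ee^{-bV(z)}\big)\Big]<\infty .
\end{equation}
When there are two laws we use the same $b$ for both. The function $\kappa$ is
continuous on $[0,b]$ and analytic on $(0,b)$. It satisfies $\kappa(0)>0$ and
$\kappa(1)=\kappa'(1)=0$, so $\kappa''>0$ and $\kappa\ge0$. The letter $c$ denotes
positive constants that may change from line to line.

\subsection{The cluster measure and the backward tree}

Let $\NN$ be the set of counting measures on $\R$ that are finite on each
half-line $(-\infty,x]$. Sums and products over $x\in\mu$ take multiplicities into
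account. For $\mu\in\NN$ we write $|\mu|$ for the total mass, $\min\mu$ for the
leftmost atom ($+\infty$ if $\mu=0$), $\tau_x\mu$ for $\mu$ translated by $x$, and
\[
Y_\beta(\mu):=\sum_{x\in\mu}\ee^{-\beta x}.
\]
The atoms of $\D$ are $0=d_1\le d_2\le\cdots$, with $d_k=\infty$ if $|\D|<k$. For
a point process $A$ and a measurable $u:\R\to[0,1]$, set
\[
T_Au(x):=1-\E\Big[\prod_{y\in A}(1-u(x+y))\Big].
\]
Then $T_{A\bc B}=T_AT_B$. We write $T:=T_L$. Let $\U$ be the set of continuous
$u:\R\to[0,1]$ such that $\ee^{bx}u(x)$ is bounded, and let $\U_c$ be the subset
of functions with compact support. Note that $T\U\subset\U$.

The \emph{cluster measure} and its Laplace exponent are
\[
\Lambda:=\int_\R\ee^x\,\PP(\tau_x\D\in\cdot)\dd x,\qquad
C(u):=\Lambda\Big[1-\prod_{x\in\mu}(1-u(x))\Big]=\int_\R\ee^x\,T_\D u(x)\dd x,
\]
where $\Lambda[F]:=\int F(\mu)\Lambda(\mathrm d\mu)$. We have
$\Lambda(\min\mu\le a)=\ee^a$, and $\Lambda$ determines the law of $\D$. Put
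$\omega(x):=1-\E[\exp(-\lambda Z_\infty\ee^{-x})]$. The next lemma collects what
we need from \cite{Mad}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For $\beta>1$ there is $c_\beta<\infty$ such that
$\Lambda[1\wedge tY_\beta]=c_\beta t^{1/\beta}$ for all $t>0$. Hence
$C(u)\le c_\beta t^{1/\beta}$ if $u(x)\le t\ee^{-\beta x}$ for all $x$.
\item[(ii)] If $u\in\U\setminus\{0\}$ and $x_n\to x$, then
$T^nu(x_n-a_n)\to\omega(x-\log C(u))$.
\item[(iii)] For $n\ge1$ and measurable $F\ge0$ with $F(0)=0$,
\begin{equation}\label{inv}
\int\E[F(\mu\bc L^{\bc n})]\,\Lambda(\mathrm d\mu)=\Lambda[F].
\end{equation}
In particular $C(Tu)=C(u)$ for every measurable $u:\R\to[0,1]$. If moreover
$F(\tau_x\mu)=\ee^{-x}F(\mu)$ for all $x$ and $\mu$, then
\begin{equation}\label{invhom}
\E[F(\D\bc L^{\bc n})]=\E[F(\D)].
\end{equation}
\end{enumerate}
\end{lemma}

We now define the backward tree. Let $\theta\in[1,b)$. Under a probability
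$\Q_\theta$, with expectation $\E_\theta$, let $(\xi_j,\Sigma_j)_{j\ge1}$ be
i.i.d.\ with
\[
\E_\theta[h(\xi_1,\Sigma_1)]=\frac1{m(\theta)}\,
\E\Big[\sum_{|z|=1}\ee^{-\theta V(z)}\,
h\Big(-V(z),\sum_{|z'|=1,\,z'\ne z}\delta_{V(z')-V(z)}\Big)\Big].
\]
These are the positions of the parent and of the siblings of a tagged child, seen
from that child. We have $\E_\theta[\xi_1]=\kappa'(\theta)$. Using independent
branching random walks, set
\[
S_n:=\xi_1+\dots+\xi_n,\qquad
\mathcal B_j:=\Sigma_j\bc L^{\bc(j-1)},\qquad
\K_n:=\sum_{j=1}^n\tau_{S_{j-1}}\mathcal B_j,\qquad \K:=\lim_{n}\uparrow\K_n .
\]
The spinal decomposition \cite{Lyo}, read from the end of the spine, says that for
measurable $h\ge0$,
\begin{equation}\label{mto}
\E\Big[\sum_{|z|=n}\ee^{-\theta V(z)}\,
h\Big(-V(z),\sum_{|z'|=n,\,z'\ne z}\delta_{V(z')-V(z)}\Big)\Big]
=m(\theta)^n\,\E_\theta[h(S_n,\K_n)].
\end{equation}
This also follows by induction on $n$: the ancestor of $z$ in generation $1$
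provides $(\xi_n,\Sigma_n)$.

The function $\kappa(\alpha)/\alpha$ decreases from $\infty$ to $0$ on $(0,1]$.
For $\theta\in(1,b)$ we can therefore define $\alpha_\theta\in(0,1)$ by
\begin{equation}\label{alpha}
\kappa(\alpha_\theta)=\alpha_\theta\,\kappa'(\theta).
\end{equation}

\begin{lemma}\label{tree}
Let $\theta,\beta\in(1,b)$.
\begin{enumerate}
\item[(i)] $\E_\theta|\K_n|\le c\,m(0)^n$.
\item[(ii)] $\Q_\theta$-almost surely, $Y_\alpha(\K)=\infty$ for
$\alpha\in(0,\alpha_\theta)$ and $Y_\alpha(\K)<\infty$ for
$\alpha\in(\alpha_\theta,\theta]$. In particular $\K\in\NN$.
\item[(iii)] Uniformly in $y\in[0,\kappa'(\beta)n]$,
\[
\PP(M_n<-y)\ge\ee^{-o(n)}\min_{1\le\alpha\le\beta}\ee^{-\alpha y}m(\alpha)^n .
\]
\end{enumerate}
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Main preliminary results}

The first result says that $\D$ is unlikely to be very dense or very sparse. For
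branching Brownian motion, the first two moments of the level sets of $\D$ were
estimated in \cite{CHL}.

\begin{proposition}\label{tails}
\begin{enumerate}
\item[(i)] For every $\beta>1$, $Y_\beta(\D)$ has finite moments of all orders.
\item[(ii)] There is $s_0>0$ such that $\E[\ee^{s_0d_k}]\le ck$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

For $\theta>1$ and $\eta\in(0,1)$, write $s:=\theta-1$ and define
\begin{equation}\label{defG}
G_\eta(\mu):=s\int_\R\ee^{sx}(1-\eta)^{\mu((-\infty,x])}\dd x,
\qquad\text{so that}\qquad
G_\eta(\D)=\sum_{k\ge1}\eta(1-\eta)^{k-1}\ee^{sd_k}.
\end{equation}
This weight favours clusters whose atom of rank about $1/\eta$ is far to the
right. Let $\D^{[i]}:=\sum_{l\ne i}\delta_{d_l-d_i}$ be the rest of $\D$ seen from
its $i$-th atom. The following theorem is the central step.

\begin{theorem}\label{tilt}
Let $1<\theta<\min(b,1+s_0/2)$. Let $h:\NN\to[0,1]$ be measurable and depend only
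on the restriction of its argument to some half-line $(-\infty,K]$. Then
\begin{equation}\label{eqtilt}
\lim_{\eta\downarrow0}\
\frac{\E\big[G_\eta(\D)\sum_i\ee^{-\theta d_i}h(\D^{[i]})\big]}
{\E\big[G_\eta(\D)\sum_i\ee^{-\theta d_i}\big]}
=\E_\theta[h(\K)].
\end{equation}
\end{theorem}

The point is that the left side of \eqref{eqtilt} involves only the law of $\D$,
and not $L$.

For $\theta\in(0,b)$ and $u\in\U$, let $I_\theta(u):=\int\ee^{\theta x}u(x)\dd x$.
The difference between the linearization of $T$ and $T$ itself is
\[
Ru(x):=\E\Big[\sum_{|z|=1}u(x+V(z))\Big]-Tu(x).
\]
By Bonferroni's inequalities,
\begin{equation}\label{Rpoint}
0\le Ru(x)\le\E\Big[N\sum_{|z|=1}u(x+V(z))^2\Big].
\end{equation}
Integrating and using \eqref{moment}, we get
\begin{equation}\label{Rint}
I_\theta(Tu)=m(\theta)I_\theta(u)-I_\theta(Ru),\qquad
0\le I_\theta(Ru)\le c\,I_\theta(u^2).
\end{equation}
We can thus define the \emph{nonlinear Laplace transform} of $u$ by
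\begin{equation}\label{defC}
C_\theta(u):=\lim_{n}\downarrow m(\theta)^{-n}I_\theta(T^nu).
\qquad\text{It satisfies}\qquad C_\theta(Tu)=m(\theta)\,C_\theta(u).
\end{equation}

\begin{proposition}\label{cancel}
\begin{enumerate}
\item[(i)] Let $\theta\in(1,b)$, $u_0,u_1\in\U$ and $u_t:=tu_1+(1-t)u_0$. Then
\begin{equation}\label{diff}
C_\theta(u_1)-C_\theta(u_0)=\int_0^1\!\!\int_\R\ee^{\theta x}(u_1-u_0)(x)\,
\E_\theta\Big[\prod_{y\in\K}(1-u_t(x+y))\Big]\dd x\dd t .
\end{equation}
\item[(ii)] Let $A$ and $B$ be point processes such that $|A|$ and $|B|$ have an
exponential moment and $\E[Y_b(A)+Y_b(B)]<\infty$. Suppose that
$C_\theta(T_Au)=C_\theta(T_Bu)$ for all $u\in\U_c$ and all $\theta$ in a non-empty
open subinterval of $(1,b)$. Then $A\law B$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{critical}
There is $c_*\in(0,\infty)$, depending only on $L$, such that for all $u\in\U_c$,
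\[
\lim_{\theta\downarrow1}\frac{C_\theta(u)}{\theta-1}=c_*\,C(u).
\]
\end{proposition}

Together with \eqref{diff} for $u_0=0$, this expresses the law of $\D$ in terms of
the backward trees.

\subsection{Proof of Theorem \ref{main} by admitting the preliminary results}

\emph{Equivalence of (i) and (ii).} By Theorem A, (ii) implies (i). Conversely,
let $u\in\U_c$ and $f:=T_\D u$. The function $f$ is continuous and vanishes near
$+\infty$. By Theorem A,
\[
\E\Big[\prod_{y\in\mu'_\infty}(1-u(x+y))\Big]
=\frac{1-f(x)}{1+\int_0^\infty\ee^yf(x+y)\dd y}
=\frac{\mathrm d}{\mathrm dx}\log\Big(\ee^x+\int_x^\infty\ee^yf(y)\dd y\Big).
\]
The logarithm equals $x$ for large $x$. So the law of $\mu'_\infty$ determines $f$
for every $u$, and hence the law of $\D$.

\medskip
\emph{Consequences of (ii).} Assume that $\D\law\wt\D$. By Theorem \ref{tilt},
there is $\theta_0\in(1,b)$ such that the backward trees of $L$ and $\wt L$ have
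the same law for every $\theta\in(1,\theta_0)$. For these $\theta$, Lemma
\ref{tree}(ii) and \eqref{diff} give
\begin{equation}\label{same}
\alpha_\theta=\wt\alpha_\theta,\qquad C_\theta=\wt C_\theta\ \text{ on }\U .
\end{equation}

For $\alpha$ near $1$, let $g(\alpha):=(\kappa')^{-1}(\kappa(\alpha)/\alpha)$.
Then $g(\alpha)=1+O((\alpha-1)^2)$. If $\alpha<1$ is close to $1$, then
$g(\alpha)\in(1,\theta_0)$ and $\alpha_{g(\alpha)}=\alpha$. By \eqref{alpha} and
\eqref{same}, both $\kappa$ and $\wt\kappa$ therefore solve the linear equation
\[
\psi(\alpha)=\alpha\,\psi'(g(\alpha))
\]
on a left neighbourhood of $1$. So does $\psi:=\wt\kappa-\varrho\kappa$, where for
the moment $\varrho:=\wt\kappa''(1)/\kappa''(1)$. This function vanishes at $1$ to
some order $j\ge3$. If $j$ were finite, the right side of the equation would
vanish to order at least $2(j-1)>j$, which is impossible. By analyticity and
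continuity, $\wt\kappa=\varrho\kappa$ on $[0,b]$. Evaluating at $0$ shows that
$\varrho$ is the number in the statement.

By \eqref{defC} and \eqref{same}, for $u\in\U_c$ and $\theta\in(1,\theta_0)$,
\[
C_\theta(T\wt Tu)=m(\theta)\wt m(\theta)C_\theta(u)=C_\theta(\wt TTu).
\]
If $\varrho=p/q$, we also have
$C_\theta(T^pu)=m(\theta)^pC_\theta(u)=C_\theta(\wt T^qu)$. The moment conditions
of Proposition \ref{cancel}(ii) are preserved by $\bc$. That proposition gives
$L\bc\wt L\law\wt L\bc L$ and, in the rational case,
$L^{\bc p}\law\wt L^{\bc q}$.

\medskip
\emph{(iii) implies (ii).} Assume that $T\wt T=\wt TT$, and let $u\in\U$ and
$\theta\in(1,b)$. We have $u(x)\le c\ee^{-x}$ and $m(1)=1$, so
$T^nu(x)\le1\wedge c\ee^{-x}$ for all $n$. Since $\theta<2$, applying \eqref{Rint}
to $\wt L$ gives
\[
I_\theta(T^n\wt Tu)=I_\theta(\wt TT^nu)=\wt m(\theta)I_\theta(T^nu)+O(1).
\]
Dividing by $m(\theta)^n\to\infty$, we get
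$C_\theta(\wt Tu)=\wt m(\theta)C_\theta(u)$. Hence
\[
C_\theta(u)=\wt m(\theta)^{-n}C_\theta(\wt T^nu)
\le\wt m(\theta)^{-n}I_\theta(\wt T^nu)\longrightarrow\wt C_\theta(u).
\]
By symmetry $C_\theta=\wt C_\theta$. By Proposition \ref{critical}, $C$ and
$\wt C$ are proportional on $\U_c$. An infinitely divisible point process has a
unique canonical measure \cite[Chapter 6]{Kal}, so $\Lambda$ and $\wt\Lambda$ are
proportional. Both give mass $1$ to $\{\min\mu\le0\}$. Thus they are equal, and
$\D\law\wt\D$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $L^{\bc p}\law\wt L^{\bc q}$, the two walks agree along subsequences of
generations, so they have the same limit. Conversely, assume that $\D\law\wt\D$.
The functions $m$ and $\wt m$ are entire of exponential type. Since $\kappa$ is
not affine, Hadamard's theorem shows that $m$ has a complex zero. The identity
$\wt m'/\wt m=\varrho\,m'/m$ extends to $\mathbb C$. Comparing residues at that
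zero shows that $\varrho$ is rational.

(ii) The laws $L_t$ commute, so they have the same decoration. The function
$t\mapsto\log\E|L_t|$ is additive and positive, hence linear. If $L$ has the same
decoration, choose $t$ with $\E|L_t|=\E[N]$ and apply Theorem \ref{main}.

(iii) Let $u\in\U\setminus\{0\}$. We have $\wt TT^nu=T^n\wt Tu$, and
$C(\wt Tu)=C(u)$ because $C=\wt C$. Lemma \ref{basic}(ii) then gives
$\wt T\omega=\omega$. This says that the law of $Z_\infty$ is a fixed point of the
smoothing transform of $\wt L$. The non-negative fixed points of that transform
are the laws of the multiples of $\wt Z_\infty$; see \cite{ABM}, or
\cite[Section 2.2]{MM} for this formulation.
\end{proof}

\section{Proof of Theorem \ref{tilt} by admitting Proposition \ref{tails}}

We first record an elementary estimate. For $A$ large, the particles all of whose
ancestral displacements are at most $A$ form a Galton--Watson process with mean
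$r>1$ and finite variance. By the Paley--Zygmund inequality, there is $p\in(0,1)$
such that
\begin{equation}\label{GW}
\PP\big(L^{\bc n}((-\infty,An])\ge r^n/2\big)\ge p\qquad\text{for all }n\ge0 .
\end{equation}
The following properties are immediate from \eqref{defG}:
\begin{equation}\label{propG}
G_\eta(\tau_x\mu)=\ee^{sx}G_\eta(\mu),\qquad
(1-\eta)^{|\nu|}G_\eta(\mu)\le G_\eta(\mu+\nu)\le G_\eta(\mu).
\end{equation}
Since $2s\le s_0$, Jensen's inequality and Proposition \ref{tails}(ii) give
\begin{equation}\label{G2}
G_\eta(\D)\ge1,\qquad \E[G_\eta(\D)^2]\le c/\eta .
\end{equation}
Denote the numerator in \eqref{eqtilt} by $\Phi_\eta(h)$. By \eqref{G2} and
Proposition \ref{tails}(i), $1\le\Phi_\eta(1)<\infty$. Throughout the proof,
\[
n:=\Big\lfloor\frac{\log(1/\eta)}{2\kappa(0)}\Big\rfloor,
\qquad\text{so that}\qquad \eta\,m(0)^n\le\sqrt\eta
\quad\text{and}\quad 1/\eta\le\ee^{2\kappa(0)(n+1)} .
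\]
We regard $\D$ as the result of $n$ steps of branching. The weight $G_\eta$ hardly
feels the family of the tagged atom, which is therefore a backward tree. We then
show that all the other families are far to the right.

\medskip
\emph{Step 1: the family of the tagged atom.} Let $(\nu_i)$ be independent copies
of $L^{\bc n}$, independent of $\D$. Set
\[
\nu:=\sum_l\tau_{d_l}\nu_l,\qquad \A_i:=\sum_{l\ne i}\tau_{d_l-d_i}\nu_l,\qquad
\Gamma_i:=\ee^{-d_i}G_\eta(\A_i),\qquad \Gamma:=\E\Big[\sum_i\Gamma_i\Big].
\]
The function
$F(\mu):=G_\eta(\mu)\sum_{x\in\mu}\ee^{-\theta x}h(\tau_{-x}(\mu-\delta_x))$
satisfies $F(\tau_x\mu)=\ee^{-x}F(\mu)$, because $s-\theta=-1$. By \eqref{invhom},
$\Phi_\eta(h)=\E[F(\nu)]$. Split the sum over $x\in\nu$ according to the family
$\nu_i$ to which $x$ belongs. Write $G_\eta(\nu)=\ee^{sd_i}G_\eta(\A_i+\nu_i)$ and
apply \eqref{mto} to $\nu_i$. This yields
\begin{equation}\label{Phi}
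m(\theta)^{-n}\Phi_\eta(h)=\E\Big[\sum_i\ee^{-d_i}\,
G_\eta\big(\A_i+\tau_{-S_n}(\delta_0+\K_n)\big)\,
h\big(\K_n+\tau_{S_n}\A_i\big)\Big],
\end{equation}
where $(S_n,\K_n)$ has its law under $\Q_\theta$ and is independent of everything
else.

By \eqref{propG}, the weight of the $i$-th term lies between
$(1-\eta)^{1+|\K_n|}\Gamma_i$ and $\Gamma_i$. By Lemma \ref{tree}(i),
$\E_\theta[(1-\eta)^{1+|\K_n|}]\ge1-c\sqrt\eta$. Taking $h=1$ shows that
\begin{equation}\label{Gamma}
m(\theta)^{-n}\le\Gamma<\infty .
\end{equation}
For general $h$ we obtain, as $\eta\to0$,
\begin{equation}\label{ratio}
\frac{\Phi_\eta(h)}{\Phi_\eta(1)}
=\frac1\Gamma\,\E\Big[\sum_i\Gamma_i\,h(\K_n+\tau_{S_n}\A_i)\Big]+o(1).
\end{equation}

\emph{Step 2: the other families.} Fix $\beta\in(1,\theta)$. Put
$v:=\kappa'(\beta)$ and $c_1:=\beta v-\kappa(\beta)>0$. Let
$B_i:=\{\min\A_i\le-vn\}$. We claim that
\begin{equation}\label{bad}
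\E\Big[\sum_i\Gamma_i\ind_{B_i}\Big]=o(\Gamma).
\end{equation}
Let $\widehat G:=\E[G_\eta(\nu)\mid\D]$ and $Y:=Y_\beta(\D)\ge1$. For a set $J$ of
at most two indices, let $\nu^J:=\sum_{l\notin J}\tau_{d_l}\nu_l$. We have
$\E[(1-\eta)^{|\nu_1|}]\ge1-\sqrt\eta$. By \eqref{propG} and independence, for
small $\eta$,
\begin{equation}\label{remove}
\widehat G\le\E[G_\eta(\nu^J)\mid\D]\le2\widehat G .
\end{equation}
Next, for $l\ne i$,
\[
\Gamma_i=\ee^{-\theta d_i}G_\eta(\nu^{\{i\}})
\le\ee^{-\theta d_i}G_\eta(\nu^{\{i,l\}}),
\qquad\text{and}\qquad
\ind_{B_i}\le\sum_{l\ne i}\ee^{-\beta(vn+d_l-d_i)}Y_\beta(\nu_l).
\]
The variable $Y_\beta(\nu_l)$ has mean $m(\beta)^n$ and is independent of
$(\D,\nu^{\{i,l\}})$. Using \eqref{remove} with $J=\{i\}$ and with $J=\{i,l\}$, we
get
\[
\E[\Gamma_i\ind_{B_i}\mid\D]
\le2\widehat G\,\ee^{-\theta d_i}\min\big(1,\ee^{-c_1n+\beta d_i}Y\big).
\]
Apply $\min(1,t)\le t^\rho$ with $\rho:=(\theta-\beta)/\beta\in(0,1)$, and sum
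over $i$. With $c_2:=c_1\rho/2$, this gives
\begin{equation}\label{split}
\E\Big[\sum_i\Gamma_i\ind_{B_i}\Big]\le2\ee^{-2c_2n}\,\E[\widehat GY^2]
\le2\ee^{-c_2n}\,\E[\widehat G]
+2\,\E[\widehat G^2]^{1/2}\,\E\big[Y^4\ind_{\{Y^2>\ee^{c_2n}\}}\big]^{1/2}.
\end{equation}
Since $d_1=0$, \eqref{remove} gives $\E[\widehat G]\le\E[\Gamma_1]\le\Gamma$. So
the first term is $o(\Gamma)$.

For the second term, \eqref{GW} shows that each family with $d_l\le x-An$ has an
atom in $(-\infty,x]$ with probability at least $p$. Hence
\[
\widehat G\le s\int_\R\ee^{sx}(1-p\eta)^{\D((-\infty,x-An])}\dd x
=\ee^{sAn}G_{p\eta}(\D).
\]
By \eqref{G2}, $\E[\widehat G^2]$ grows at most exponentially in $n$. By
Proposition \ref{tails}(i), the last expectation in \eqref{split} decays faster
than any exponential. In view of \eqref{Gamma}, this proves \eqref{bad}.

\medskip
\emph{Step 3: conclusion.} On $B_i^c\cap\{S_n>vn+K\}$ the measure
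$\tau_{S_n}\A_i$ has no atom in $(-\infty,K]$. Since $\kappa'(\theta)>v$, we have
$\Q_\theta(S_n>vn+K)\to1$. By \eqref{bad} and independence, the right side of
\eqref{ratio} equals $\E_\theta[h(\K_n)]+o(1)$. Finally $\K\in\NN$, so almost
surely $\K_n$ and $\K$ agree on $(-\infty,K]$ for large $n$. \qed

\section{Estimates on the tails of the decoration}

\subsection{The upper tail: proof of Proposition \ref{tails}(i)}

Since $Y_\beta(\D)$ decreases with $\beta$, we may take $\beta\in(1,b)$. Put
$v:=\kappa'(\beta)$. Fix $\varepsilon>0$, let $n$ be large, and set
$\gamma:=\ee^{-\varepsilon n/2}$. For $0\le j\le n$ and $y\in\R$, define
\[
p_j(y):=\PP(y+M_j<0),\qquad
\phi_j(y):=\E\Big[\ind_{\{y+M_j\ge0\}}
\prod_{|z|=j}\big(1+\gamma^2\ee^{-\beta(y+V(z))}\big)\Big].
\]
The next lemma says that the gain from the particles to the right of $0$ is
outweighed by the risk of having a particle to the left of $0$.

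\begin{lemma}\label{maxprinciple}
For $n$ large enough, $\phi_n(y)\le1$ for all $y\le vn$.
\end{lemma}

\begin{proof}
Let $\chi_j:=\phi_j-(1-p_j)\ge0$. Both $\phi_j$ and $1-p_j$ satisfy the recursion
$f_{j+1}(y)=\E[\prod_{|z|=1}f_j(y+V(z))]$. Therefore
\begin{equation}\label{rec}
\chi_{j+1}(y)\le\E\Big[\sum_{|z|=1}\chi_j(y+V(z))
\prod_{|z'|=1,\,z'\ne z}\phi_j(y+V(z'))\Big].
\end{equation}
By \eqref{moment} there is $c_3$ such that, for small $\gamma$ and all
$\alpha\in[1,\beta]$,
\[
\E\Big[(1+\gamma)^N\sum_{|z|=1}\ee^{-\alpha V(z)}\Big]\le(1+c_3\gamma)\,m(\alpha).
\]
For large $n$ we have $(1+c_3\gamma)^n\le2$. We prove by induction on $j\le n$
that, for all $y\in\R$ and $\alpha\in[1,\beta]$,
\begin{equation}\label{induc}
\chi_j(y)\le\gamma^2\ee^{-\alpha y}(1+c_3\gamma)^jm(\alpha)^j
\qquad\text{and}\qquad \chi_j(y)\le\gamma .
\end{equation}
This holds for $\chi_0(y)=\gamma^2\ee^{-\beta y}\ind_{\{y\ge0\}}$. Assume it for
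some $j<n$. Then $\phi_j\le1+\gamma$, and \eqref{rec} gives the first inequality
for $j+1$. Taking $\alpha=1$, we deduce that for $y\ge-\varepsilon n/3$,
\[
\chi_{j+1}(y)\le2\gamma^2\ee^{\varepsilon n/3}\le\gamma .
\]

It remains to treat $y<-\varepsilon n/3$. Let $q$ be the extinction probability.
The offspring generating function has derivative less than $1$ at $q$, so we can
fix $q_1\in(q,1)$ with $\E[Nq_1^{N-1}]<1$. On survival, $M_k/k\to0$ almost surely
\cite{Big76}. Hence $\PP(\max_{k\le n}M_k>\varepsilon n/6)\to q$. For
$x<-\varepsilon n/6$ it follows that
\[
\phi_j(x)\le\PP(M_j\ge-x)+\gamma\le q_1 .
\]
Thus \eqref{rec} gives, for $y<-\varepsilon n/3$,
\[
\chi_{j+1}(y)\le\gamma\Big(\E[Nq_1^{N-1}]
+\E\big[N\ee^{\delta N}\ind_{\{\max_{|z|=1}V(z)>\varepsilon n/6\}}\big]\Big)
\le\gamma .
\]
None of the conditions imposed on $n$ depends on $j$, so \eqref{induc} is proved.

For $0\le y\le vn$, the first bound in \eqref{induc} and Lemma \ref{tree}(iii)
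give $\chi_n(y)\le2\gamma^2\ee^{o(n)}p_n(y)\le p_n(y)$. For $y<0$ we have
$\chi_n(y)\le\gamma\le p_n(0)\le p_n(y)$, since $p_n(0)\ge\ee^{-o(n)}$. In both
cases $\phi_n=1-p_n+\chi_n\le1$.
\end{proof}

Take $\mu$ under $\Lambda$ and let $\nu=\mu\bc L^{\bc n}$. Denote the joint measure
by $\overline\Lambda$. Write $\nu=\nu^-+\nu^+$, where $\nu^-$ consists of the
descendants of the atoms of $\mu$ in $(-\infty,vn]$. By Lemma \ref{maxprinciple},
\begin{align*}
\E\Big[\ind_{\{\min\nu^-\ge0\}}
\Big(\prod_{x\in\nu^-}(1+\gamma^2\ee^{-\beta x})-1\Big)\,\Big|\,\mu\Big]
&=\prod_{y\in\mu,\,y\le vn}\phi_n(y)-\prod_{y\in\mu,\,y\le vn}(1-p_n(y))\\
&\le1-\prod_{y\in\mu}(1-p_n(y)).
\end{align*}
The $\Lambda$-integral of the right side is $C(T^n\ind_{(-\infty,0)})=1$. Since
$1+t\ge\ee^{t/2}$ on $[0,1]$, Markov's inequality gives
\begin{equation}\label{minus}
\overline\Lambda\big(\min\nu\ge0,\ Y_\beta(\nu^-)>\ee^{2\varepsilon n}\big)
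\le\big(\exp(\ee^{\varepsilon n}/2)-1\big)^{-1}.
\end{equation}

By strict convexity, $\kappa(\beta)<(\beta-1)v$. Choose $\beta_0\in(1,\beta)$ with
$c_4:=(\beta-\beta_0)v-\kappa(\beta)>0$. Then
\[
\E[Y_\beta(\nu^+)\mid\mu]=m(\beta)^n\sum_{y\in\mu,\,y>vn}\ee^{-\beta y}
\le\ee^{-c_4n}Y_{\beta_0}(\mu).
\]
By Lemma \ref{basic}(i),
\begin{equation}\label{plus}
\overline\Lambda\big(Y_\beta(\nu^+)>1\big)
\le\Lambda[1\wedge\ee^{-c_4n}Y_{\beta_0}]\le c\,\ee^{-c_4n/\beta_0}.
\end{equation}
Combining \eqref{inv}, \eqref{minus} and \eqref{plus}, we get for large $n$,
\[
\PP\big(Y_\beta(\D)>\ee^\beta(1+\ee^{2\varepsilon n})\big)
\le\Lambda\big(\min\mu\in[0,1],\ Y_\beta(\mu)>1+\ee^{2\varepsilon n}\big)
\le c\,\ee^{-c_4n/\beta_0}.
\]
So $Y_\beta(\D)$ has all moments of order less than $c_4/(2\varepsilon\beta_0)$.
The constants $c_4$ and $\beta_0$ do not depend on $\varepsilon$, which is
arbitrary. \qed

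\subsection{The lower tail: proof of Proposition \ref{tails}(ii)}

Let $t:=(b-1)/2$. We first prove an estimate on the backward tree that is uniform
in $\beta\in[1,1+t]$. Enlarge $A$ in \eqref{GW} so that, with positive
probability, $L$ has two atoms in $[-A/2,A/2]$. After decreasing $p$, we then have
$\Q_\beta(\min\Sigma_1\le A)\ge p$. Since
$\E_\beta[\ee^{t\xi_1}]=m(\beta+t)/m(\beta)\le m(b)$, we may also take $A$ so
large that
\[
\Q_\beta\Big(\max_{j\le n}S_j>An\Big)\le n\,m(b)^n\ee^{-tAn}\le\ee^{-n}.
\]
The events $\{\mathcal B_j((-\infty,Aj])\ge r^{j-1}/2\}$, for $n/2<j\le n$, are
independent and have probability at least $p^2$. Suppose that one of them occurs
and that $\max_{j\le n}S_j\le An$. Then, for large $n$, $\K_n$ has at least
$r^{n/3}$ atoms in $(-\infty,2An]$. So there is $c_5>0$, independent of $\beta$,
such that for large $n$,
\[
\Q_\beta\big(\K_n((-\infty,2An])<r^{n/3}\big)\le\ee^{-2c_5n}.
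\]

Now fix $\beta\in(1,1+t]$ with $\kappa(\beta)\le c_5$. Let $f(y)$ be the
probability that there is a particle $z$ in generation $n$ with $y+V(z)\le0$, such
that fewer than $r^{n/3}$ other particles of generation $n$ lie in
$(-\infty,V(z)+2An]$. By \eqref{mto},
\[
f(y)\le\ee^{-\beta y}m(\beta)^n\ee^{-2c_5n}\le\ee^{-c_5n}\ee^{-\beta y}.
\]
Apply \eqref{inv}, and consider the ancestor of a leftmost atom of
$\mu\bc L^{\bc n}$. With Lemma \ref{basic}(i), this gives
\begin{align*}
\PP\big(\D([0,2An])<r^{n/3}\big)
&=\Lambda\big(\min\mu\le0,\ \mu((-\infty,\min\mu+2An])<r^{n/3}\big)\\
&\le C(f)\le c\,\ee^{-c_5n/\beta}.
\end{align*}
Let $c_6:=\min(c_5/\beta,\frac13\log r)$. We claim that
$\PP(d_k>2An)\le ck\ee^{-c_6n}$ for all $k$ and $n$. For $k\le r^{n/3}$ this
follows from the last display, and for $k>r^{n/3}$ we have $k\ee^{-c_6n}\ge1$. The
result follows for any $s_0<c_6/(2A)$. \qed

\section{Proofs of Propositions \ref{cancel} and \ref{critical}}

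\begin{proof}[Proof of Proposition \ref{cancel}]
(i) Differentiating in $t$, we have
\[
T^nu_1(x)-T^nu_0(x)=\int_0^1\E\Big[\sum_{|z|=n}(u_1-u_0)(x+V(z))
\prod_{|z'|=n,\,z'\ne z}\big(1-u_t(x+V(z'))\big)\Big]\dd t .
\]
Multiply by $m(\theta)^{-n}\ee^{\theta x}$, integrate in $x$, and take $x+V(z)$ as
the new variable. Fubini's theorem applies because $I_\theta(|u_1-u_0|)<\infty$.
By \eqref{mto}, we obtain the right side of \eqref{diff} with $\K_n$ in place of
$\K$. Dominated convergence as $n\to\infty$ gives \eqref{diff}.

(ii) Fix $u\in\U_c$ and let $\Delta_\varepsilon:=T_A(\varepsilon u)-T_B(\varepsilon u)$.
If $\varepsilon\in\mathbb C$ is within distance $\gamma$ of $[0,1]$, then
$|1-\varepsilon u|\le1+\gamma$. By the exponential moments,
$\varepsilon\mapsto\Delta_\varepsilon(x)$ is therefore analytic in a neighbourhood
of $[0,1]$. Its Taylor coefficients $e_k(x)$ at $0$ are continuous in $x$, and
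$e_0=0$. For $k\ge1$ and $\varepsilon\in[0,1]$,
\[
|\partial_\varepsilon^k\Delta_\varepsilon(x)|\le H_k(x):=
\E\Big[|A|^{k-1}\sum_{y\in A}u(x+y)\Big]+\E\Big[|B|^{k-1}\sum_{y\in B}u(x+y)\Big].
\]
By H\"older's inequality, $I_\theta(H_k)<\infty$ for $\theta\in(1,b)$.

Suppose that some $e_k$ is not identically zero, and take the smallest such $k$.
As $\varepsilon\downarrow0$, we have $\varepsilon^{-k}\Delta_\varepsilon\to e_k$
pointwise, and $|\varepsilon^{-k}\Delta_\varepsilon|\le H_k$ by Taylor's formula.
Apply \eqref{diff} to $u_1=T_A(\varepsilon u)$ and $u_0=T_B(\varepsilon u)$, with
$\theta$ in the given interval. The left side is zero. Both functions are at most
$c\varepsilon\ee^{-\theta x}$, so by Lemma \ref{tree}(ii),
\[
1\ge\prod_{y\in\K}(1-u_t(x+y))\ge1-c\varepsilon\ee^{-\theta x}Y_\theta(\K)
\longrightarrow1\qquad\Q_\theta\text{-a.s.}
\]
Dividing \eqref{diff} by $\varepsilon^k$ and using dominated convergence, we get
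$\int\ee^{\theta x}e_k(x)\dd x=0$ on an open interval of values of $\theta$. Hence
$e_k=0$, a contradiction.

So all the $e_k$ vanish, and $\Delta_1(0)=0$ by analyticity. Since $u\in\U_c$ is
arbitrary, $A$ and $B$ have the same generating functional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{critical}]
We use the following bound (see \cite{Aid} and \cite[Section 4.3]{Mad}):
\begin{equation}\label{aid}
\PP(M_n\le a_n-x)\le c(1+x)\ee^{-x},\qquad x\ge0,\ n\ge1 .
\end{equation}
Let $u\in\U_c\setminus\{0\}$, and set $f_n(x):=T^nu(x-a_n)$ for $n\ge1$. By
\eqref{aid},
\[
f_n(x)\le\bar f(x):=1\wedge c(1+|x|)\ee^{-x}.
\]
For $\theta\in(0,1)$ this gives
$I_\theta(T^nu)\le n^{-3\theta/2}I_\theta(\bar f)\to0$. Therefore
\begin{equation}\label{zero}
C_\theta(u)=0\qquad\text{for }0<\theta<1 .
\end{equation}

Let $r_n(\theta):=I_\theta(RT^nu)$. For $n\ge1$ we have
$n^{3\theta/2}r_n(\theta)=I_\theta(Rf_n)\le cI_\theta(\bar f^2)$, which is bounded
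for $\theta$ in compact subsets of $(0,b)$. By Lemma \ref{basic}(ii), $Rf_n$
converges pointwise to $R\omega(\cdot-\log C(u))$. Dominated convergence, based on
\eqref{Rpoint}, shows that
\begin{equation}\label{rn}
n^{3\theta/2}r_n(\theta)\longrightarrow c_7\,C(u)
\qquad\text{as }n\to\infty\text{ and }\theta\to1,
\end{equation}
where $c_7:=I_1(R\omega)<\infty$. Also $c_7>0$, since $\omega>0$ and
$\PP(N\ge2)>0$.

Iterating \eqref{Rint} gives
$C_\theta(u)=I_\theta(u)-\sum_{n\ge0}m(\theta)^{-n-1}r_n(\theta)$. For
$\theta\in(2/3,b)$ we write this as $H(\theta)+J(\theta)$, where
\[
H(\theta):=I_\theta(u)-\sum_{n\ge0}r_n(\theta),\qquad
J(\theta):=\sum_{n\ge0}\big(1-\ee^{-(n+1)\kappa(\theta)}\big)r_n(\theta).
\]
Each $r_n$ is the Laplace transform of a non-negative function. The series
defining $H$ therefore converges locally uniformly in the strip
$2/3<\operatorname{Re}\theta<b$, and $H$ is analytic there.

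As $\theta\to1$, we have $\kappa(\theta)\sim\kappa''(1)(\theta-1)^2/2$, and so
$\kappa(\theta)^{3(\theta-1)/2}\to1$. View $J$ as a Riemann sum with mesh
$\kappa(\theta)$. By \eqref{rn} and dominated convergence,
\[
J(\theta)\sim c_7\,C(u)\,\kappa(\theta)^{1/2}\int_0^\infty(1-\ee^{-t})t^{-3/2}\dd t
\sim c_8\,C(u)\,|\theta-1|,\qquad c_8:=c_7\sqrt{2\pi\kappa''(1)} .
\]
By \eqref{zero}, $H=-J$ to the left of $1$. Hence $H(1)=0$ and $H'(1)=c_8C(u)$. To
the right of $1$ the two terms add up, and $C_\theta(u)\sim2c_8C(u)(\theta-1)$.
\end{proof}

\section{Proof of Theorem \ref{dense}}

By truncation and a diagonal argument, we may assume that $D$ has a bounded number
of atoms, all in a fixed bounded interval. Let
\[
w:=\E[Y_1(D)],\qquad x_0:=-\frac1w\,\E\Big[\sum_{x\in D}x\ee^{-x}\Big].
\]
For $j\ge2$, the probability density proportional to
$\ee^{-|x|/j}\ind_{\{x\le j\}}$ has negative mean. Let $\varphi_j$ be its
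translate with mean $x_0$. Then $\varphi_j=\psi_j\ind_{(-\infty,\ell_j]}$, where
$\ell_j\ge j+x_0$ and $\log\psi_j$ is $(1/j)$-Lipschitz on $\R$.

Let $A_j$ be a Poisson process with intensity $w^{-1}\ee^x\varphi_j(x)\dd x$, and
let $L_j:=A_j\bc D$. The two equalities in \eqref{boundary} hold by the choice of
$w$ and $x_0$. The function $\kappa$ of $L_j$ is strictly convex, so
$\kappa(0)>0$. The intensity of $A_j$ has finite mass, and $m(\theta)<\infty$ for
$0\le\theta<1+1/j$. Finally $L_j$ is non-lattice. Thus $L_j$ is admissible. Denote
its decoration by $\D_j$ and the corresponding Laplace exponent by $C^{(j)}$.

Let $u:\R\to[0,1]$ be measurable and vanish on $(K,\infty)$. We claim that
\begin{equation}\label{convC}
C^{(j)}(u)\longrightarrow C^D(u):=\int_\R\ee^x\,T_Du(x)\dd x .
\end{equation}
The function $T_Du$ also vanishes on $(K,\infty)$. For $y\ge K-\ell_j$ we
therefore have
\[
T_{L_j}u(y)=1-\exp\Big(-\frac{\ee^{-y}\psi_j(-y)}w
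\int_\R\ee^x\,T_Du(x)\,\frac{\psi_j(x-y)}{\psi_j(-y)}\dd x\Big).
\]
The ratio in the integral lies between $\ee^{-|x|/j}$ and $\ee^{|x|/j}$. So the
integral converges to $C^D(u)$, uniformly in $y$.

We compare $u$ with $u_a:=\ind_{(-\infty,a]}$, for which
$C^{(j)}(u_a)=C^D(u_a)=\ee^a$. We may take $K\ge a$. If $C^D(u)<\ee^a$, then for
large $j$ we have $T_{L_j}u\le T_{L_j}u_a$ on $[K-\ell_j,\infty)$. The clusters
that have an atom below $K-\ell_j$ have total mass $\ee^{K-\ell_j}$. By Lemma
\ref{basic}(iii),
\[
C^{(j)}(u)=C^{(j)}(T_{L_j}u)\le C^{(j)}(T_{L_j}u_a)+\ee^{K-\ell_j}
=\ee^a+o(1).
\]
If $C^D(u)>\ee^a$, exchanging $u$ and $u_a$ gives $C^{(j)}(u)\ge\ee^a-o(1)$. This
proves \eqref{convC}.

Now let $u\in\U_c$, and apply \eqref{convC} to $\max(u,u_a)$. Since $\D_j$ and $D$
have their leftmost atom at $0$, we get
\[
\int_a^\infty\ee^x\,T_{\D_j}u(x)\dd x\longrightarrow
\int_a^\infty\ee^x\,T_Du(x)\dd x\qquad\text{for every }a .
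\]
Let $U$ be an independent variable with density proportional to $\ee^x$ on
$[0,\varepsilon]$. Taking $a=0$ and $a=\varepsilon$ shows that
$\tau_U\D_j\to\tau_UD$ in law. In particular $(\D_j)$ is tight. Any limit point
$D^*$ satisfies $\tau_UD^*\law\tau_UD$ for every $\varepsilon>0$. Letting
$\varepsilon\to0$ gives $D^*\law D$. \qed

\appendix

\section{Auxiliary estimates}

\begin{proof}[Proof of Lemma \ref{basic}]
Besides Theorem A we use \cite[Proposition 2.1]{Mad}, by which
$\sum_{|z|=n}\ee^{-\beta(V(z)-a_n)}$ is tight for every $\beta>1$.

(i) The map $Y_\beta$ is lower semicontinuous for the vague topology. By
tightness, $Y_\beta(\mu_\infty)<\infty$ almost surely. This variable is a sum over
a Poisson process of clusters with intensity $\lambda\Lambda$, so
$c_\beta:=\Lambda[1\wedge Y_\beta]<\infty$ by Campbell's theorem. The factor
$t^{1/\beta}$ comes from a translation in the integral defining $\Lambda$. If
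$u(x)\le t\ee^{-\beta x}$, then $1-\prod_{x\in\mu}(1-u(x))\le1\wedge tY_\beta(\mu)$.

(ii) We have
\[
1-T^nu(x_n-a_n)=\E\Big[\prod_{|z|=n}\big(1-u(x_n+V(z)-a_n)\big)\Big].
\]
Fix $\beta\in(1,b)$. By tightness, the probability that some particle has
$V(z)-a_n<-K$ tends to $0$ as $K\to\infty$, uniformly in $n$. The particles with
$V(z)-a_n>K$ change the product by at most
$c\,\ee^{-(b-\beta)K}\sum_{|z|=n}\ee^{-\beta(V(z)-a_n)}$. So it suffices to treat
$u\in\U_c$. On extinction, the product is eventually $1$ and $Z_\infty=0$. On
survival we apply Theorem A. The limit is
$\E[\exp(-\lambda Z_\infty\ee^{-x}C(u))]$, as required. Note that
$0<\int\ee^yu(y)\dd y\le C(u)<\infty$.

(iii) Let $u\in\U\setminus\{0\}$. We have $T^n(Tu)=T^{n+1}u$ and
$a_{n+1}-a_n\to0$. Since $\omega$ is strictly decreasing, (ii) gives $C(Tu)=C(u)$.
Hence the infinitely divisible point processes $\mu_\infty\bc L$ and $\mu_\infty$
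have the same law. (The first belongs to $\NN$, because its $Y_b$ has a finite mean
given $\mu_\infty$.) Their canonical measures therefore coincide
\cite[Chapter 6]{Kal}. This is \eqref{inv} for $n=1$, and the general case follows
by iteration. To get \eqref{invhom}, apply \eqref{inv} to
$F(\mu)\ind_{\{\min\mu\in[0,1]\}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
By the definition of $\Sigma_1$ and \eqref{moment},
\[
\E_\theta|\Sigma_1|=\E_\theta[Y_\theta(\Sigma_1)]
=m(\theta)^{-1}\,\E[(N-1)Y_\theta(L)]<\infty .
\]

(i) We have $\E_\theta|\K_n|=\E_\theta|\Sigma_1|\sum_{j=0}^{n-1}m(0)^j$, and
$m(0)>1$.

(ii) For $\alpha\in(0,\theta]$, write
\[
Y_\alpha(\K)=\sum_{j\ge1}\ee^{(j-1)\kappa(\alpha)-\alpha S_{j-1}}\,U_j,\qquad
U_j:=m(\alpha)^{-(j-1)}\,Y_\alpha(\mathcal B_j).
\]
By the law of large numbers, the exponent is
$j(\kappa(\alpha)-\alpha\kappa'(\theta))+o(j)$. The $U_j$ are independent. Their
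common mean is finite, since
$Y_\alpha(\Sigma_1)\le|\Sigma_1|+Y_\theta(\Sigma_1)$. So $U_j\le j^2$ for all
large $j$, and the series converges if $\kappa(\alpha)<\alpha\kappa'(\theta)$.
This inequality holds on $(\alpha_\theta,1]$ by \eqref{alpha}. It holds on
$[1,\theta]$ because $\kappa(\alpha)\le(\alpha-1)\kappa'(\theta)$ there.

Let now $\alpha<\alpha_\theta$, so that the exponent tends to $+\infty$. We have
$\alpha\kappa'(\alpha)<0<\kappa(\alpha)$, and
$Y_\alpha(L)^b\le NY_{\alpha b}(L)$ is integrable. By Biggins' theorem
\cite{Big77,Lyo}, the martingale $m(\alpha)^{-n}\sum_{|z|=n}\ee^{-\alpha V(z)}$
has a limit with mean $1$. Since $\Q_\theta(\Sigma_1\ne0)>0$, there is
$\varepsilon>0$ with $\liminf_j\Q_\theta(U_j>\varepsilon)>0$. By the
Borel--Cantelli lemma, the series diverges. It suffices to use countably many
values of $\alpha$, because $\K$ has finitely many negative atoms.

(iii) Much sharper estimates at a fixed positive speed are in \cite{Luo}; we give
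a short proof of what we need. Let $\alpha\in[1,\beta]$ and $v:=\kappa'(\alpha)$.
For $\theta\in(\alpha,b)$, \eqref{mto} gives
\[
\PP(M_n<-vn)\ge\E\Bigg[\sum_{|z|=n}
\frac{\ee^{-\theta V(z)}\ind_{\{V(z)<-vn\}}}{\sum_{|z'|=n}\ee^{-\theta V(z')}}\Bigg]
\ge m(\theta)^n\,\E_\theta\bigg[
\frac{\ee^{-\theta S_n}\ind_{\{S_n>vn\}}}{1+Y_\theta(\K)}\bigg].
\]
By (ii) and the law of large numbers, this is at least
$\exp(n(\kappa(\theta)-\theta\kappa'(\theta))-o(n))$. Letting
$\theta\downarrow\alpha$, we obtain
\[
\liminf_n\frac1n\log\PP(M_n<-vn)\ge\kappa(\alpha)-\alpha v
=\min_{1\le\alpha'\le\beta}\big(\kappa(\alpha')-\alpha'v\big).
\]
The probability is monotone in $v$, and the right side is continuous in $v$. So
the bound is uniform in $v\in[0,\kappa'(\beta)]$.
\end{proof}

\end{document}
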